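% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title Saturated conjugacy classes in Weyl groups\endtitle
\endtopmatter
\document

\define\Aut{\operatorname{Aut}}
\define\Hom{\operatorname{Hom}}
\define\Irr{\operatorname{Irr}}
\define\tr{\operatorname{tr}}
\define\bbq{\bar{\bold Q}_l}
\define\qq{\bold q}
\define\NN{\bold N}
\define\cb{\Cal B}
\define\co{\Cal O}
\define\ck{\Cal K}
\define\ga{\gamma}
\define\de{\delta}
\define\ze{\zeta}
\define\ka{\kappa}
\define\Si{\Sigma}
\define\De{\Delta}
\define\la{\langle}
\define\ra{\rangle}
\define\iv{^{-1}}

\subhead 1\endsubhead
Let $G$ be a connected reductive group over an algebraic closure of $F_q$, with an
$F_q$-structure (not necessarily split) and Frobenius map $F$. Let $W$ be its Weyl group
and $w\mapsto|w|$ the length function. For $w\in W$ let $X_w$ be the Deligne-Lusztig
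variety \cite{DL} and let $H^i(w)$ be the $G^F$-module $H^i_c(X_w,\bbq)$. In this paper we
find all $w$, of minimal length in their (twisted) conjugacy class, for which the modules
$H^i(w)$ are mutually disjoint. The answer is a natural enlargement of Springer's family of
regular elliptic classes \cite{Sp}, which we now define.

Let $\Si$ be a root system with Weyl group $W$, spanning a real vector space $V$ with an
$\Aut\Si$-invariant inner product $\la,\ra$. For $\ga\in\Aut\Si$ and $\theta\in[0,\pi]$ we set
$$K_\theta(\ga)=\ker(\ga+\ga\iv-2\cos\theta:V\to V).$$
If $V\ne0$, let $\theta(\ga)$ be the smallest $\theta$ such that $K_\theta(\ga)\ne0$ and let
$K(\ga)=K_{\theta(\ga)}(\ga)$. Let $\Si_\ga$ be the set of roots orthogonal to $K(\ga)$, let
$V_\ga$ be its span and $W_\ga$ its Weyl group. A {\it $\ga$-component} of $\Si$ is the union
of a $\ga$-orbit of irreducible components of $\Si$.

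We define what it means for $\ga$ to be {\it saturated}, by induction on $\dim V$. If $V=0$,
then $\ga$ is saturated. If there are several $\ga$-components, we ask that the restriction
of $\ga$ to each of them be saturated. If there is only one, we ask that
$$\dim K(\ga)\ge\dim K_{\theta(\ga)}(\de)\quad\text{for all }\de\in W\ga,\tag *$$
and that the restriction of $\ga$ to $\Si_\ga$ be saturated. This depends only on the
$W$-conjugacy class of $\ga$. For example, an element $\ne1$ of a Weyl group of type $B_n$ is
saturated precisely when all its cycles are negative and each of them is longer than all
the strictly shorter ones put together (see no.7).

Now let $\Si$ be the root system of $G$. Let $\phi\in\Aut\Si$ be the automorphism which
permutes the simple roots as $F$ does, so that $F(w)=\phi w\phi\iv$ for $w\in W$. Our main
result is the following.

(a) {\it Let $w\in W$ have minimal length in $\{xwF(x)\iv;x\in W\}$. The following conditions
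are equivalent:

{\rm(i)} $w\phi$ is saturated;

{\rm(ii)} $H^i(w)$ and $H^{i'}(w)$ are disjoint whenever $i\ne i'$;

{\rm(iii)} $H^i(w)$ and $H^{i'}(w)$ are disjoint whenever $i-i'$ is odd;

{\rm(iv)} $H^i(w)$ and the dual of $H^{i'}(w)$ are disjoint whenever $i-i'$ is odd.}

For split $G$, Lusztig \cite{L4} attached to $w$ the polynomial
$N^{w,w}=\sum_{E\in\Irr W}\tr(T_w,E_v)^2$ in $\qq=v^2$, where $E_v$ is the module of the
Iwahori-Hecke algebra corresponding to $E$. He called a class $\ne\{1\}$ {\it positive} if
$N^{w,w}\in\NN[\qq]$ for its elements $w$ of minimal length. He proved that regular
elliptic classes are positive and found other positive classes by computer. He observed that
(iv) implies $N^{w,w}\in\NN[\qq]$, conjectured that every positive class satisfies (iv), and
expected that it also satisfies (iii); see \cite{L4, no.7}. From (a) we deduce:

(b) {\it In types $E_6,E_7,E_8,F_4,G_2$ the positive classes are exactly the saturated
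classes $\ne\{1\}$. Hence Lusztig's conjecture holds in these types, in the stronger
form {\rm(ii)}.}

(c) {\it The conjecture is false in general. The class with negative cycles of lengths
$3,1,1,1$ in type $B_6$, and the class with negative cycles of lengths $2b,b,b$ in type
$B_{4b}$ for $b=4,8,12,\dots$, are positive but satisfy neither {\rm(iii)} nor {\rm(iv)}.}

Property (ii) was proved by Lusztig for Coxeter elements \cite{L1} and for the longest
element \cite{L3}. Brou\'e and Michel \cite{BM} conjectured it for the regular elements which
lift to roots of the full twist in the braid group. This was proved in rank $2$ in
\cite{DMR}, in split type $A$ in \cite{Du}, \cite{BDR}, and in all types (for a suitable
root) by Eteve \cite{E}, who also has a parabolic version. In no.4 and no.5 we follow his
method, which reduces disjointness to a pair of inequalities in the Bruhat order. He solves
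these inequalities for a root of the full twist. In no.3 we solve them for all saturated
classes, and in no.6 we show that for any other class even (iii) and (iv) fail. We prove (b)
in no.7 and (c) in no.8--10.

Two questions are left open. We do not determine the degree in which a given representation
occurs (for regular classes it is predicted by Craven \cite{C}), and we do not list all
positive classes in classical types.

\subhead 2\endsubhead
Let $\ga\in\Aut\Si$ and assume first that there is only one $\ga$-component. Let
$\ze=\exp(\sqrt{-1}\theta(\ga))$. For $\de\in W\ga$ let $E(\de)$ be the $\ze$-eigenspace of
$\de$ on the complexification of $V$. Then 1($*$) says that $\dim E(\ga)$ is as large as
possible. The pointwise stabilizer of $E(\ga)$ (or of $K(\ga)$) in $W$ is $W_\ga$. Hence
$\de\in W\ga$ acts as $\ze$ on $E(\ga)$ if and only if $\de\in W_\ga\ga$.

Suppose that $\Si$ has $k$ irreducible components; let $V_1$ be the span of one of them and
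$W_1$ its Weyl group. As $\de$ runs through $W\ga$, the restriction of $\de^k$ to $V_1$ runs
through a $W_1$-coset. The map $e\mapsto\sum_{j=0}^{k-1}\ze^{-j}\de^je$ identifies the
$\ze^k$-eigenspace $E_1$ of this restriction with $E(\de)$. If $x_1\in W_1$ stabilizes $E_1$,
then $\prod_{j=0}^{k-1}\de^jx_1\de^{-j}$ stabilizes $E(\de)$ and acts on it as $x_1$ does on
$E_1$. We show:

(a) {\it If {\rm1($*$)} fails, then there exist $\de\in W_\ga\ga$ and $x\in W$ such that
$xE(\ga)\subset E(\de)$ and $xE(\ga)\ne E(\ga)$.}

By \cite{Sp, 3.4, 6.2}, $E(\ga)$ is contained in some $E(\de)$ of maximal dimension; then
$\de\in W_\ga\ga$. When $\Si$ is irreducible, the stabilizer in $W$ of an eigenspace of
maximal dimension acts irreducibly on it, by a theorem of Lehrer and Springer
\cite{LS, Theorem A}. By the previous paragraph this holds for any $k$. Since
$0\ne E(\ga)\ne E(\de)$, (a) follows.

(b) {\it If {\rm1($*$)} holds, then all $\ga$-components of $\Si_\ga$, with at most one
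exception, are products of root systems of type $A_1$.}

Passing to $V_1$, it is enough to show the following. If $\Si$ is irreducible, $\ze$ is any
root of $1$ and $E(\ga)\ne0$ has maximal dimension, then the system $\Si'$ of roots
orthogonal to $E(\ga)$ has at most one irreducible component of rank $>1$.

Assume that $\Si$ is of type $B,C$ or $D$ and that $\ga$ is a signed permutation. Let $e$ be
the order of $\ze^2$. A cycle of length $m$ has the eigenvalue $\ze$ (with multiplicity $1$)
exactly when its sign is $\ze^m$, and then $e$ divides $m$. If $m>e$ we could replace it by
$m/e$ cycles of length $e$ and sign $\ze^e$; this stays in $W\ga$ and increases the dimension
of the eigenspace. Thus $m=e$. It follows that the nonzero coordinates of a general vector of
$E(\ga)$ have distinct squares. Hence $\Si'$ is the system of type $B,C$ or $D$ on the
remaining coordinates, and it has the required property. In type $A$ we have $\ga=\pm\sigma$
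with $\sigma$ a permutation. If $\pm\ze=1$, then $\sigma=1$ and $\Si'=\emptyset$. Otherwise
the same argument, with $e$ the order of $\pm\ze$, shows that $\Si'$ is irreducible or empty.

In the remaining cases let $d$ be the order of $\ze$. By the lists of regular elements in
\cite{Sp, \S5, \S6} we have $\Si'=\emptyset$, except for
$$E_6\ (d=5),\quad{}^2E_6\ (d=10),\quad E_7\ (d=4,5,8,10,12),\quad E_8\ (d=7,9,14,18).$$
In these cases the sum of the Galois conjugates of $E(\ga)$ has codimension $\le3$. It is
orthogonal to $\Si'$, so that $\Si'$ has rank $\le3$. This proves (b).

\medpagebreak

We now fix a set $\Pi$ of simple roots and let $\ga\in\Aut\Si$ be arbitrary. We define by
induction what it means for $\ga$ to be {\it in good position}. For $V=0$ there is no
condition, and several $\ga$-components are treated separately. If there is one
$\ga$-component, we ask that $K(\ga)$ contain a dominant vector with stabilizer $W_\ga$, so
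that $I=\Pi\cap\Si_\ga$ is a set of simple roots of $\Si_\ga$, and that the restriction of
$\ga$ to $\Si_\ga$ be in good position with respect to $I$.

By He and Nie \cite{HN, \S5}, any $W$-conjugacy class in $W\phi$ contains an element $w\phi$
in good position for which $|w|$ is minimal. Any two elements of minimal length in a class are
strongly conjugate (\cite{GP, 3.2.9}, \cite{HN, \S3}), hence their lifts are conjugate under
the braid group. By \cite{BDR, Theorem A} they then have isomorphic $G^F$-modules $H^i$ for
each $i$. Thus:

(c) {\it It is enough to prove {\rm1(a)} when $w\phi$ is in good position.}

\subhead 3\endsubhead
Any $W$-coset in $\Aut\Si$ is of the form $W\psi$ with $\psi(\Pi)=\Pi$. We transport the
Bruhat order $\le$ from $W$ to $W\psi$. It is preserved by left and by right multiplication
by automorphisms which stabilize $\Pi$. For $I\subset\Pi$ let $W_I$ be the corresponding
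parabolic subgroup and $V_I$ the span of $I$. We shall use two standard properties.

(a) {\it Let $a,a'$ be dominant vectors with stabilizers $W_I,W_{I'}$ and let $y\le z$. Then
$\la a,ya'\ra\ge\la a,za'\ra$. If equality holds, then $z\in W_IyW_{I'}$.}

(b) {\it If $m\in\Aut\Si$ and $m\iv(I)$ consists of positive roots, then for $u,u'$ in $W_I$
we have $um\le u'm$ if and only if $u\le u'$.}

(For (a) we may assume that $z=s_\alpha y$ with $\alpha>0$, $y\iv\alpha>0$. The difference of
the two sides is then $\la a,\alpha\ra\la\check\alpha,ya'\ra$, a product of two numbers
$\ge0$.) We show:

(c) {\it Let $\ga,\ga'$ be saturated and in good position. Assume that $W\ga=W\ga'$ and that
$\ga,\ga'$ have the same characteristic polynomial on the span of each $\ga$-component. If
$x\in W$ satisfies
$$\ga x\le x\ga',\qquad\ga\iv x\le x\ga'{}\iv,$$
then $\ga x=x\ga'$.}

We argue by induction on $\dim V$. We may assume that there is exactly one $\ga$-component.
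Let $\theta=\theta(\ga)=\theta(\ga')$. Let $a\in K(\ga)$, $a'\in K(\ga')$ be dominant vectors
with stabilizers $W_\ga=W_I$, $W_{\ga'}=W_{I'}$. By (a) we have
$$\la a,\ga xa'\ra\ge\la a,x\ga'a'\ra,\qquad\la a,\ga\iv xa'\ra\ge\la a,x\ga'{}\iv a'\ra.$$
The sum of the left hand sides is $\la(\ga+\ga\iv)a,xa'\ra=2\cos\theta\la a,xa'\ra$, and the
sum of the right hand sides has the same value. Hence both inequalities are equalities. By
(a) we can write $x\ga'=u\ga xu'$ with $u\in W_I$, $u'\in W_{I'}$.

The element $\de=u\ga=x\ga'u'{}\iv x\iv$ agrees with $\ga$ on $K(\ga)$ and with $x\ga'x\iv$
on $xK(\ga')$. Thus $K_\theta(\de)$ contains both $K(\ga)$ and $xK(\ga')$. Since $\ga$ and
$\ga'$ satisfy 1($*$), it follows that
$$K(\ga)=K_\theta(\de)=xK(\ga').$$
In particular $xW_{I'}x\iv=W_I$, hence $x\ga'x\iv\in W_I\ga$. We write $x=x_1n$ with
$x_1\in W_I$, $n(I')=I$, and we set $\ga''=n\ga'n\iv$. Then $\ga''\in W_I\ga$ and
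$K(\ga'')=K(\ga)$.

We check that the induction hypothesis applies to $x_1$ and to the restrictions of
$\ga,\ga''$ to $\Si_\ga$. These restrictions lie in the same $W_I$-coset. They are saturated
and in good position, since $n(I')=I$. The elements $\ga x=\ga x_1n$ and $x\ga'=x_1\ga''n$ lie
in the same coset $W_Im$, where $m(I')=I$. By (b) we have $\ga x_1\le x_1\ga''$ in the Bruhat
order of $\Si_\ga$. In the same way, $\ga\iv x_1\le x_1\ga''{}\iv$.

It remains to compare characteristic polynomials. Those of $\ga,\ga''$ are equal on $V$, and
$\ga=\ga''$ on $V_I^\perp$; hence they are equal on $V_I$. Neither $\ga$ nor $\ga''$ has the
eigenvalue $1$ on $V_I$, since $V_I$ is orthogonal to $K(\ga)=K(\ga'')$. Hence on a
$\ga$-component of $\Si_\ga$ of type $A_1^k$ both have characteristic polynomial $t^k+1$. By
2(b) there is at most one other $\ga$-component, so the polynomials agree on that one too.

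By the induction hypothesis, $\ga x_1$ and $x_1\ga''$ agree on $V_I$. As they lie in the same
$W_I$-coset, they are equal. Multiplying by $n$ on the right, we obtain (c).

\subhead 4\endsubhead
Let $\cb$ be the variety of Borel subgroups of $G$. For $y\in W$ let
$j_y:\co_y\to\cb\times\cb$ be the inclusion of the corresponding $G$-orbit. In the
$G$-equivariant derived category of $\cb\times\cb$ we set
$$\De_y=j_{y!}\bbq[|y|](|y|/2),\qquad\nabla_y=j_{y*}\bbq[|y|](|y|/2).$$
(Tate twists matter only in 5(c).) Let $*$ denote convolution. For a complex $A$ let $A\{y\}$
be its stalk at a point of $\co_y$, shifted and twisted so that $\De_y\{y\}=\bbq$. Then $A$ is
an iterated extension of the complexes $A\{y\}\otimes\De_y$.

We have $\De_y*\De_z=\De_{yz}$ and $\nabla_y*\nabla_z=\nabla_{yz}$ if $|yz|=|y|+|z|$, and
$\De_s*\nabla_s=\De_1$ for a simple reflection $s$ (see \cite{BDR, \S1}). A computation on the
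projective line gives the following rules. We have $(\De_s*\De_z)\{sz\}=\bbq$; the only other
nonzero stalk of $\De_s*\De_z$ is at $z$, and it occurs only if $sz<z$. We have
$(\De_z*\nabla_s)\{zs\}=\bbq$; the only other nonzero stalk of $\De_z*\nabla_s$ is at $z$, and
it occurs only if $zs>z$. We show:

(a) {\it If $(\De_w*\De_z)\{y\}\ne0$, then $wz\le y$ and $w\iv y\le z$. For $y=wz$ this stalk
is $\bbq$.}

(b) {\it If $(\De_z*\nabla_{w\iv})\{y\}\ne0$, then $y\le zw\iv$ and $z\le yw$. For $y=zw\iv$
this stalk is $\bbq$.}

Let $w=s_1\dots s_k$ be a reduced expression and $\alpha_i$ the simple root of $s_i$. The
stalk in (a) is an iterated extension of complexes indexed by the sequences
$z=z_k,z_{k-1},\dots,z_0=y$ such that for each $i$ either $z_{i-1}=s_iz_i$, or
$z_{i-1}=z_i>s_iz_i$. Given such a sequence we set $u_i=s_1\dots s_iz_i$, so that $u_k=wz$ and
$u_0=y$. In the first case $u_i=u_{i-1}$. In the second case $u_i=s_\beta u_{i-1}$, where
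$\beta=s_1\dots s_{i-1}\alpha_i>0$ and $u_{i-1}\iv\beta=z_i\iv\alpha_i<0$; hence
$u_i<u_{i-1}$. Thus $wz\le y$. Equality holds only for the sequence in which the second case
never occurs, and that sequence contributes $\bbq$. The reversed sequence is of the same kind
for $w\iv$, so that $w\iv y\le z$. This proves (a). The order reversing bijection
$z\mapsto z\iv w_0$, where $w_0$ is the longest element, carries the sequences arising in (b)
to those arising in (a). This proves (b).

The next statement is due to Eteve \cite{E}, in the monodromic setting.

(c) {\it Let $\ga=w\phi$, $x\in W$ and $J_x=(\De_w*\De_{F(x)}*\nabla_{w\iv})\{x\}$. If
$J_x\ne0$, then $\ga x\le x\ga$ and $\ga\iv x\le x\ga\iv$. If $\ga x=x\ga$, then $J_x=\bbq$.}

Indeed, $J_x$ is an iterated extension of the complexes
$$(\De_w*\De_{F(x)})\{y\}\otimes(\De_y*\nabla_{w\iv})\{x\},\qquad y\in W.$$
By (a), (b), such a complex is zero unless $wF(x)\le y\le xw$. This gives the first inequality
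and the last assertion. Bracketing the triple product in the other way, we see that $J_x\ne0$
implies $w\iv x\le y\le F(x)w\iv$ for some $y$. This gives the second inequality.

\subhead 5\endsubhead
Let $A,A'$ be the inverse images of $\De_w,\nabla_w$ under $B\mapsto(B,F(B))$. Up to twists we
have $H^i(\cb,A)=H^{i+|w|}_c(X_w,\bbq)$ and $H^i(\cb,A')=H^{i+|w|}(X_w,\bbq)$; see
\cite{BDR, \S3}. Since $X_w$ is smooth of dimension $|w|$, Poincar\'e duality gives
$$H^k(\cb\times\cb,A\boxtimes A')^{G^F}=\bigoplus_i\Hom_{G^F}(H^i(w),H^{i+k}(w)).\tag a$$
We show:

(b) {\it Assume that $\ga=w\phi$ is saturated and in good position. Then {\rm(a)} is zero for
$k\ne0$. For $k=0$ its dimension is the order of the centralizer of $\ga$ in $W$.}

For $x\in W$ let $M^k_x=H^k_c(\co_x,A\boxtimes A')^{G^F}$. Since the $\co_x$ stratify
$\cb\times\cb$, it is enough to show that $M^*_x$ is one dimensional, in degree $0$, if
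$\ga x=x\ga$, and is zero otherwise. By 4(c) and 3(c) (with $\ga'=\ga$), the cohomology of
$J_x$ has this property. We compare the two.

Fix $(B,B')\in\co_x$. Let $\ck$ be the complex on $\co_{F(x)}$ obtained by tensoring the
inverse images of $\De_w$ under $(B_1,B'_1)\mapsto(B,B_1)$ and of $\nabla_w$ under
$(B_1,B'_1)\mapsto(B',B'_1)$. By the definition of convolution,
$J_x=R\Gamma_c(\co_{F(x)},\ck)$. Let $p:G\to\co_x$ and $p':G\to\co_{F(x)}$ be the orbit maps
of $(B,B')$ and $(F(B),F(B'))$. Let $\Cal L(g)=g\iv F(g)$ be the Lang map. Since
$\De_w,\nabla_w$ are $G$-equivariant, we have $p^*(A\boxtimes A')=\Cal L^*p'{}^*\ck$,
compatibly with the action of $G^F$ by left translation. Hence
$$H^*_c(G,p^*(A\boxtimes A'))^{G^F}=H^*_c(G,p'{}^*\ck).$$
Now $p,p'$ are principal bundles under the connected solvable groups $D=B\cap B'$ and $F(D)$.
The sheaves $R^jp_!\bbq$ and $R^jp'_!\bbq$ are $G$-equivariantly constant, and
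$H^j_c(D,\bbq)=H^j_c(F(D),\bbq)$. We obtain two spectral sequences with the same abutment and
with $E_2$-terms
$$M^i_x\otimes H^j_c(D,\bbq),\qquad H^i(J_x)\otimes H^j_c(D,\bbq).$$
If one of them is nonzero, its term with $i,j$ both minimal and its term with $i,j$ both
maximal survive. It follows that $M^*_x$ and $H^*(J_x)$ vanish together. If they are nonzero,
they have the same lowest degree, the same highest degree, and the same dimensions in these
degrees. This proves (b).

\medpagebreak

Thus (i) implies (ii) in 1(a). Clearly (ii) implies (iii). The virtual representation
$R_{w\phi}=\sum_i(-1)^iH^i(w)$ has an integer valued character \cite{DL, 3.3}, so it is
self-dual. If (iii) holds, the even and the odd cohomology are the positive and the negative
part of $R_{w\phi}$, so each of them is self-dual. Hence (iii) implies (iv).

Assume that $G$ is split. We can then take $B,B'$ to be $F$-stable, and the proof of (b) is
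compatible with Frobenius. It shows that (a) is pure of weight $0$. Hence an irreducible
representation $\rho$ which occurs in $H^*(w)$ occurs with a single weight $j(\rho)$. Let
$\rho^*$ be the dual of $\rho$ and $(:)$ the inner product of virtual representations. From
\cite{L4, 7(a)} we deduce:

(c) {\it If $G$ is split and $w$ is saturated and in good position, then
$$N^{w,w}=\sum_\rho(\rho:R_w)^2v^{j(\rho)+j(\rho^*)},$$
where $\rho$ runs over the irreducible constituents of $R_w$.}

\subhead 6\endsubhead
The following statement completes the proof of 1(a), since its conclusion is incompatible with
each of (iii), (iv).

(a) {\it Assume that $\ga=w\phi$ is in good position and is not saturated. Then there exists
an irreducible representation $\rho$ of $G^F$ such that each of $\rho,\rho^*$ occurs in
$H^*(w)$ both in an even and in an odd degree.}

We argue by induction on the rank of $\Si$. We may assume that $G$ is adjoint. Then $G^F$ and
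$X_w$ are products over the $\ga$-components, and the cohomology of each factor contains the
unit representation in its top degree, which is even. Hence we may assume that there is only
one $\ga$-component.

We have $W_\ga=W_I$ with $I\subset\Pi$. We write $w=w_1b$ with $w_1\in W_I$ and $b\phi(I)=I$.
Let $LU$ be the standard parabolic subgroup of type $I$, with Levi subgroup $L$ and unipotent
radical $U$. Let $\dot b$ be a representative of $b$. Then $F'(g)=\dot bF(g)\dot b\iv$ is a
Frobenius map of $L$. The variety
$$Y=\{gU\in G/U;\ g\iv F(g)\in U\dot bF(U)\}$$
has commuting actions of $G^F$ and $L^{F'}$. For $u\in W_I$ let $H^*_L(u)$ be defined like
$H^*(w)$, in terms of $L,F'$. By the transitivity of Deligne-Lusztig varieties (\cite{L2},
\cite{DM, \S7}) we have an isomorphism of graded $G^F$-modules
$$H^*(ub)=H^*_c(Y,\bbq)\otimes_{L^{F'}}H^*_L(u).\tag b$$
Let $\Cal R(\lambda)=\sum_i(-1)^iH^i_c(Y,\bbq)\otimes_{L^{F'}}\lambda$. This is the twisted
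induction of \cite{L2}. It commutes with duality, and for irreducible $\lambda$ the virtual
representation $\Cal R(\lambda)$ has nonzero degree.

Assume first that the restriction of $\ga$ to $\Si_\ga$ is not saturated. Let $\lambda$ be the
representation of $L^{F'}$ given by the induction hypothesis for $H^*_L(w_1)$. By (b), any
irreducible $\rho$ with $(\rho:\Cal R(\lambda))\ne0$ has the required property.

Assume next that 1($*$) fails. By \cite{DL, 7.14.1}, the average over $u\in W_I$ of
$\sum_i(-1)^iH^i_L(u)$ is the unit representation. Hence, by (b),
$$\Cal R(1)=\sharp(W_I)\iv\sum_{u\in W_I}R_{u\ga}.$$
By \cite{DL, 6.8} we have $(R_y:R_z)=\sharp\{x\in W;xyx\iv=z\}$ for $y,z$ in $W\phi$. We call
a subset of $W$ {\it stable} if it is preserved by conjugation by $\ga$. The last two formulas
give
$$\align(\Cal R(1):R_\ga)&=\text{number of stable cosets }W_Ix,\\
(\Cal R(1):\Cal R(1))&=\text{number of stable double cosets }W_IxW_I.\endalign$$
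If $W_Ix$ is stable, then $x\ga x\iv\in W_I\ga$ acts as $\ze$ on $E(\ga)$ (notation of no.2).
Hence $xE(\ga)=E(\ga)$, so that $x$ normalizes $W_I$ and $W_Ix$ is itself a stable double
coset.

Now take $\de,x$ as in 2(a). Both $\de$ and $x\iv\de x$ act as $\ze$ on $E(\ga)$, so that
$\de=u\ga$ and $x\iv\de x=u'\ga$ with $u,u'$ in $W_I$. Then $\ga x\ga\iv=u\iv xu'$, hence
$W_IxW_I$ is stable. It is not one of the double cosets just found, since
$xE(\ga)\ne E(\ga)$. We see that
$$(\Cal R(1):R_\ga-\Cal R(1))<0.$$
Therefore some irreducible $\rho$ has nonzero multiplicities of opposite signs in $\Cal R(1)$
and in $R_\ga-\Cal R(1)$. The same holds for $\rho^*$, as these virtual representations are
self-dual.

The unit representation occurs in $H^*_L(w_1)$ in the even degree $2|w_1|$. By (b), $H^*(w)$
is thus a direct sum of two graded $G^F$-modules with Euler characteristics $\Cal R(1)$ and
$R_\ga-\Cal R(1)$. Hence each of $\rho,\rho^*$ occurs in an even degree in one summand and in
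an odd degree in the other. This proves (a), and 1(a) follows.

\subhead 7\endsubhead
We now list the saturated classes in an irreducible Weyl group $W$ (so that $\phi=1$). If $w$
has the eigenvalue $1$, then $\theta(w)=0$ and 1($*$) holds only for $w=1$. Thus a saturated
class $\ne\{1\}$ is elliptic.

If $K(\ga)$ contains a regular vector, then $\ga$ is saturated: we have $W_\ga=\{1\}$, so the
conclusion of 2(a) is impossible. This applies to a regular elliptic element of order $d$, for
which $\theta(w)=2\pi/d$. In type $A_n$ the only elliptic class is the Coxeter class.

In types $B_n,D_n$ an elliptic class is given by the partition of $n$ formed by the lengths of
its cycles, which are all negative. Let $a$ be the largest part, $m$ its multiplicity and
$r=n-ma$. Then $\theta(w)=\pi/a$, $\dim E(w)=m$, and $\Si_w$ is of type $B_r$ or $D_r$. The
maximal dimension of $E(\de)$ is the integer part of $n/a$, with one exception. In type $D_n$
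(twisted or not) it is $n/a-1$ if $n/a$ is an integer whose parity differs from that of the
number of parts. By induction, the elliptic saturated classes are as follows.

Type $B_n$: for each part $a$, the sum of the parts $<a$ is less than $a$.

Type $D_n$: for each part $a$, either the sum of the parts $<a$ is less than $a$, or it is
equal to $a$ and the number of these parts is even.

We prove 1(b). By 1(a) and \cite{L4, no.7}, a saturated class $\ne\{1\}$ is positive.
According to the computation in \cite{L4, no.4}, the positive classes in exceptional types
which are not regular elliptic have the following characteristic polynomials ($\Phi_d$ is the
$d$-th cyclotomic polynomial).

Type $E_7$: $\Phi_{12}\Phi_6\Phi_2$, $\Phi_{10}\Phi_6\Phi_2$, $\Phi_{10}\Phi_2^3$,
$\Phi_8\Phi_4\Phi_2$, $\Phi_4^2\Phi_2^3$.

Type $E_8$: $\Phi_{18}\Phi_6$, $\Phi_{18}\Phi_2^2$, $\Phi_9\Phi_3$, $\Phi_{14}\Phi_2^2$.

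In each case the exponent of the first factor $\Phi_d$ is the number of degrees of $W$
divisible by $d$. By \cite{Sp, 3.4} this means that 1($*$) holds. As in no.2, $\Si_w$ is
simply laced of rank $\le3$, and $w$ has no eigenvalue $1$ on $V_w$. A $w$-component of
$\Si_w$ is therefore of type $A_1^k$, or else it is of type $A_2$ or $A_3$ and $w$ acts on it
as a Coxeter element, as $-1$, or as minus a $3$-cycle. In all these cases the space $K$ of
the restriction contains a regular vector. Hence $w$ is saturated, and 1(b) is proved.

\subhead 8\endsubhead
By no.7, the classes in 1(c) are not saturated. In view of 1(a), it remains to show that they
are positive. We first give a formula for $N^{w,w}$.

Let $W$ be of type $B_n$, $n=2a$, with simple reflections $s_0,s_1,\dots,s_{n-1}$, where
$s_0s_1$ has order $4$. Let $W'$ be the subgroup generated by $s_0,\dots,s_{a-1}$ and let
$w'_0$ be its longest element. Let $b<a$ be a divisor of $a$. Let $w'\in W'$ have minimal
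length among the elements with $a/b$ negative cycles of length $b$; it is regular elliptic of
order $2b$. We set
$$t_i=s_i\dots s_1s_0s_1\dots s_i,\qquad c=t_as_{a+1}\dots s_{n-1},\qquad w=w'c.$$
Then $w$ has negative cycles of lengths $a,b,\dots,b$ and has minimal length in its class
\cite{GP, 3.4}.

We identify irreducible representations of $W$ or $W'$ with pairs of partitions
$E=(\alpha,\beta)$. We set
$$\ka(E)=2\sum(\text{contents of the boxes of }\alpha\text{ and }\beta)+|\alpha|-|\beta|.$$
For $E\in\Irr W$, $\qq^{-|w_0|/2}T_{w_0}$ acts on $E_v$ as $\pm\qq^{\ka(E)/2}$, see
\cite{GP, 9.2.2}; the same holds for $W'$. For $E'\in\Irr W'$ we have, by \cite{L4, 3(f)},
$$f(E'):=\qq^{-|w'|/2}\tr(T_{w'},E'_v)=\tr(w',E')\qq^{\ka(E')/2b}.$$
The element $T_c$ commutes with the Hecke algebra of $W'$, and
$$T_c^a=T_{t_a}T_{t_{a+1}}\dots T_{t_{n-1}}=T_{w_0}T_{w'_0}\iv.$$
Hence the eigenvalues of $\qq^{-|c|/2}T_c$ on the multiplicity space of $E'_v$ in $E_v$ are
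roots of $1$ times $\qq^{(\ka(E)-\ka(E'))/2a}$. Its trace $U(E,E')$ on that space is therefore
determined by its value at $v=1$, which is given by the Murnaghan-Nakayama rule
\cite{GP, 10.3}. Thus $U(E,E')=0$ unless $E$ is obtained from $E'$ by adding a rim hook of
length $a$. If this hook has leg length $h$ and average content $m$, then
$$U(E,E')=(-1)^h\qq^{m+1/2}\quad\text{or}\quad U(E,E')=-(-1)^h\qq^{m-1/2},$$
according as it is added to the first or to the second partition. We use the same formulas for
pairs of partitions of any size. We have
$$\qq^{-|w|/2}\tr(T_w,E_v)=\sum_{E'}U(E,E')f(E').$$

For $E'\ne E''$ in $\Irr W'$ we have
$$\sum_{E\in\Irr W}U(E,E')U(E,E'')=U(E',\emptyset)U(E'',\emptyset).$$
Indeed, in the tensor product of two semi-infinite wedge spaces, $U$ is the sum of two
operators of the form $\sum_ik_ie_{i+a,i}$, one acting on each factor; here the $e_{i,j}$ are
matrix units and the $k_i$ are scalars. Since $[e_{j,j+a},e_{i+a,i}]$ is zero for $i\ne j$ and
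diagonal for $i=j$, the commutator of $U$ with its transpose is diagonal, which is our
assertion. It follows that
$$\qq^{-|w|}N^{w,w}=P+g^2-Q,\tag a$$
where
$$\gather P=\sum_{E',E}f(E')^2U(E,E')^2,\\
g=\sum_{E'}f(E')U(E',\emptyset),\qquad Q=\sum_{E'}f(E')^2U(E',\emptyset)^2.\endgather$$
Each nonzero term of $P$ is a power of $\qq$ with a positive coefficient. In $g$ and $Q$ only
those $E'$ occur which consist of a hook partition and an empty partition.

\subhead 9\endsubhead
Let $a=3$, $b=1$. Then $f(E')^2=(\dim E')^2\qq^{\ka(E')}$. For five of the ten $E'$ we list
$(\dim E')^2$, followed by the exponents of the corresponding terms of $P$. The other five are
obtained by tensoring with the sign representation, which changes $\qq$ to $\qq\iv$.

$(3,\emptyset)$: \ $1$; \ $18,10,10,8,8,6,6$.

$(21,\emptyset)$: \ $4$; \ $10,6,4,2,2,0,-2$.

$(111,\emptyset)$: \ $1$; \ $2,0,-2,-2,-4,-6,-10$.

$(2,1)$: \ $9$; \ $10,6,2,2,0,-2$.

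$(11,1)$: \ $9$; \ $4,2,2,-2,-6,-6$.

Writing $[k]=\qq^k+\qq^{-k}$, we find
$$\gather P=[18]+16[10]+2[8]+34[6]+14[4]+69[2]+28,\\
g=[6]-[2],\qquad Q=[12]+5[4].\endgather$$
Hence $g^2-Q=-2[8]-6[4]+4$, and 8(a) gives
$$N^{w,w}=\qq^{18}([18]+16[10]+34[6]+8[4]+69[2]+32).$$
This lies in $\NN[\qq]$. Its value at $\qq=1$ is $288$, the order of the centralizer of $w$,
as it must be. (The characteristic polynomial of $w$ is $\Phi_6\Phi_2^4$. This is evidently
the class printed as $\Phi_6\Phi_2^3$ in the list for $B_6$ in \cite{L4, no.4}.)

\subhead 10\endsubhead
Now let $a=2b$, where $b$ is a positive multiple of $4$. For $0\le i<a$ let $\eta_i$ be the
hook partition $(a-i,1^i)$. We have
$$\ka(\eta_i,\emptyset)=a(a-2i),\qquad\ka(\emptyset,\eta_i)=a(a-2i-2).$$
On both of these representations the trace of $w'$ is $(-1)^i\epsilon_i$, where
$\epsilon_i=1$ for $i<b$ and $\epsilon_i=-1$ for $i\ge b$. Hence
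$$\gather g=\sum_i\epsilon_i(\qq^{3(b-i)}-\qq^{3(b-i-1)})=\qq^{3b}-2+\qq^{-3b},\\
Q=\sum_i(\qq^{6(b-i)}+\qq^{6(b-i-1)}).\endgather$$
Thus the coefficient of $\qq^e$ in $g^2-Q$ can be negative only if $e$ is a multiple of $6$
with $|e|\le6b-6$. It is $-6$ if $e=\pm3b$ and is $\ge-2$ otherwise.

In $P$ we keep only the terms in which $E'$ is one of these representations and the rim hook
is added to the empty partition. Each has coefficient $1$. Their exponents are $4j+2k$, where
the integers $j,k$ run through one of the two ranges
$$-b<j\le b,\ -b\le k<b;\qquad\qquad-b\le j<b,\ -b<k\le b.$$
Any even $e$ with $|e|\le6b-6$ is obtained at least once from each range. Each of $e=\pm3b$ is
obtained $3b/4\ge3$ times from each range. By 8(a) we have $N^{w,w}\in\NN[\qq]$. This
completes the proof of 1(c).

\widestnumber\key{BDR}
\Refs
\ref\key{BDR}\by C. Bonnaf\'e, O. Dudas and R. Rouquier\paper Translation by the full twist
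and Deligne-Lusztig varieties\paperinfo arXiv:1810.09403\endref
\ref\key{BM}\by M. Brou\'e and J. Michel\paper Sur certains \'el\'ements r\'eguliers des
groupes de Weyl et les vari\'et\'es de Deligne-Lusztig associ\'ees\jour Progr. Math.\vol141
\yr1997\pages73--139\endref
\ref\key{C}\by D. A. Craven\paper Perverse equivalences and Brou\'e's conjecture II: the
cyclic case\paperinfo arXiv:1207.0116\endref
\ref\key{DL}\by P. Deligne and G. Lusztig\paper Representations of reductive groups over
finite fields\jour Ann. Math.\vol103\yr1976\pages103--161\endref
\ref\key{DM}\by F. Digne and J. Michel\paper Parabolic Deligne-Lusztig varieties
\paperinfo arXiv:1110.4863\endref
\ref\key{DMR}\by F. Digne, J. Michel and R. Rouquier\paper Cohomologie des vari\'et\'es de
Deligne-Lusztig\paperinfo arXiv:math/0410454\endref
\ref\key{Du}\by O. Dudas\paper Cohomology of Deligne-Lusztig varieties for groups of type $A$
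\paperinfo arXiv:1112.5383\endref
\ref\key{E}\by A. Eteve\paper On the Brou\'e-Digne-Michel conjectures: disjointness of the
cohomology groups\paperinfo arXiv:2611.16017\endref
\ref\key{GP}\by M. Geck and G. Pfeiffer\book Characters of finite Coxeter groups and
Iwahori-Hecke algebras\publ Clarendon Press\publaddr Oxford\yr2000\endref
\ref\key{HN}\by X. He and S. Nie\paper Minimal length elements of finite Coxeter groups
\jour Duke Math. J.\vol161\yr2012\pages2945--2967\endref
\ref\key{LS}\by G. I. Lehrer and T. A. Springer\paper Reflection subquotients of unitary
reflection groups\jour Canad. J. Math.\vol51\yr1999\pages1175--1193\endref
\ref\key{L1}\by G. Lusztig\paper Coxeter orbits and eigenspaces of Frobenius
\jour Invent. Math.\vol38\yr1976\pages101--159\endref
\ref\key{L2}\by G. Lusztig\paper On the finiteness of the number of unipotent classes
\jour Invent. Math.\vol34\yr1976\pages201--213\endref
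\ref\key{L3}\by G. Lusztig\book Representations of finite Chevalley groups
\bookinfo CBMS Regional Conf. Series in Math. 39\publ Amer. Math. Soc.\yr1978\endref
\ref\key{L4}\by G. Lusztig\paper Positive conjugacy classes in Weyl groups
\paperinfo arXiv:1805.03772\endref
\ref\key{Sp}\by T. A. Springer\paper Regular elements of finite reflection groups
\jour Invent. Math.\vol25\yr1974\pages159--198\endref
\endRefs
\enddocument
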